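\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[round]{natbib}
\usepackage[paper=a4paper,margin=1.15in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Monetizing digital content with private network effects: Subscriptions versus posted prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the sale of a club good to $N$ buyers, each of whom privately knows his entire valuation as a function of the audience size. Valuations are bounded and nonnegative, but their shape and dimension are arbitrary. If a fixed share of buyers has the lowest valuation, every Bayesian mechanism is matched in profit and surplus, up to $O(N^{3/4}(\ln N)^{1/4})$, by a subscription: the seller draws the audience size from a fixed lottery and sells passes before the draw. Subscriptions are incentive compatible in dominant strategies, and the order of the error is exact. In contrast, under rich priors, deterministic dominant-strategy mechanisms asymptotically earn no more than posted prices, which can be an arbitrarily small fraction of the optimum.
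\end{abstract}
\noindent JEL-Classification: D42, D82.

\section{Introduction}

The users of a live stream or a paid online community care about how many others are present, and they disagree about the right number. Some enjoy a crowded chat, some want the creator's attention, and some like a small group but neither solitude nor a crowd. The creator observes none of this. She has to screen users both on how much they like her content and on which audience they want to share it with.

\citet{mp} find the optimal monetization scheme when the second problem is absent. Their buyers have one-dimensional types and agree on the ranking of audience sizes. Under regularity and single crossing, a deterministic dominant-strategy mechanism is optimal among all Bayesian mechanisms. It lets individual users move the audience through donations, gifts, and exclusivity bids. When positive network effects level off, it turns into a posted price as the market grows. These conclusions rest on virtual values, which are not available once the network effects themselves are private information. In this paper, we ask what a creator should do in that case, how much she gains from letting users move the audience, and when a posted price is enough.

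In our model, a buyer's type is an arbitrary bounded, nonnegative function of the audience. The creator may offer several tiers of access, and her own payoff may depend on the audience in any way. Our main result needs a single condition on the prior: some share of the buyers has approximately the lowest valuation. It suffices that some users are not interested in the content.

We first show that the problem reduces to screening one buyer, up to an explicit error that vanishes per buyer. The corresponding mechanism is a \emph{subscription}. The creator commits to a lottery over audience sizes, which one can read as a calendar of public streams and small-group events. She posts a menu of passes, each granting access to some of these events, and gives leftover seats to guests. No user can move the audience, and choosing the best pass is a dominant strategy. Every Bayesian mechanism is matched by a subscription up to $O(N^{3/4}(\ln N)^{1/4})$, whatever the dimension of the types. We then show that this order is exact, including the logarithm. It is therefore the worst-case value of all features through which users influence the audience.

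Our other results explain the role of the lottery. If the prior is rich, deterministic dominant-strategy mechanisms earn exactly the posted-price profit in the limit. However, this profit can be an arbitrarily small fraction of what a subscription earns, even when all users like larger audiences and almost all have affine valuations. A lottery turns one good into several, namely access at different audience sizes, and the creator can bundle them. Hence, with private network effects, neither the optimality of deterministic dominant-strategy mechanisms nor the large-market optimality of posted prices survives, even approximately.

\textbf{Literature:} The closest paper is \citet{mp}, who add network effects to the model of \citet{cornelli}. \citet{norman} shows that fixed fees are asymptotically optimal for an excludable public good with one-dimensional types. \citet{hellwig} and \citet{fangnorman} find gains from bundling several such goods. Their goods are given, and values do not depend on the number of consumers. Our seller creates the goods by randomizing, and each of them exists only if exactly the right number of buyers consumes it.

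The pricing literature on network goods \citep{rohlfs,rt,weyl} allows heterogeneous network benefits, but studies tariffs that target a deterministic level of participation. Proposition~\ref{prop:det} gives a foundation for this restriction, and Proposition~\ref{prop:gap} shows what it can cost. \citet{os} screen a continuum of agents who differ in taste and influence. \citet{gl} give prior-free constant-factor guarantees against a uniform-price benchmark for subadditive positive externalities. For finite type spaces, \citet{cdw} reduce the computation of nearly optimal Bayesian mechanisms to virtual welfare maximization, without providing dominant strategies.

We build on several known ideas. That few agents can be pivotal goes back to \citet{mailath} and \citet{als}. Selling sequentially from a one-buyer relaxation is in the spirit of \citet{alaei}. Large markets often yield approximate incentive compatibility \citep{ab}, whereas we require exact incentive compatibility. Restoring it by repricing is due to \citet{hkm} and, for revenue, \citet{dw}. The known square-root bounds on the revenue loss require that a buyer can be dropped without affecting the others, which fails under network effects. For general outcome spaces, the losses in \citet{covz} and \citet{cfps} grow with the number of types. Our Lemma~\ref{lem:repair} has no such dependence. The example behind Proposition~\ref{prop:tight} uses the observation of \citet{bbc} that randomization can make slack in the incentive constraints worth its square root. Proposition~\ref{prop:gap} relies on a theorem of \citet{hn}.

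\section{Model}

\textbf{Players and outcomes:} A seller faces $N$ buyers and offers $L\ge1$ tiers of access. An outcome gives each buyer $i$ a tier $a_i\in A=\{0,1,\dots,L\}$ and a payment $m_i\in\mathbb R$, where tier $0$ means exclusion. The \emph{audience} is the vector $k=(k_a)_{a\in A}$ of head counts. Let $\mathcal K$ be the set of audiences, so that $|\mathcal K|\le(N+1)^L$, and let $s_k=k/N$ be the vector of shares. The standard club good is the case $L=1$, in which we identify $k$ with the number of consumers.

\textbf{Profit:} The seller earns $\sum_i m_i+\varphi(k)$. The function $\varphi:\mathcal K\to\mathbb R$ is arbitrary. It includes fixed and variable costs as well as side income from the audience.

\textbf{Types and valuations:} Types $\theta_i$ are private iid draws from a distribution $F$ on a standard Borel space $\Theta$. Buyer $i$'s utility is $v(\theta_i,a_i,k)-m_i$, where $v$ takes values in $[0,1]$ and $v(\theta,0,k)=0$. Total surplus is the sum of the buyers' values and $\varphi(k)$. All functions are measurable, and expected payments are finite.

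\textbf{Low types:} Let $\sigma\ge0$ and $\rho\in(0,1]$. The environment has \emph{$(\sigma,\rho)$-low types} if there is a set $B\subseteq\Theta$ with $F(B)\ge\rho$ such that
\begin{equation}\label{eq:low}
v(\omega,a,k)\le v(\theta,a,k)+\sigma\qquad\text{for all }\omega\in B,\ \theta\in\Theta,\ a,\ k.
\end{equation}
If a share $\rho$ of the buyers has no interest in the good, this holds with $\sigma=0$. In \citet{mp}, it holds for every $\sigma>0$, with $B$ an interval of the lowest types.

\textbf{Mechanisms:} By the revelation principle, we consider direct mechanisms, which may randomize. A mechanism is \emph{Bayesian} if truth-telling is a Bayesian Nash equilibrium and gives every type nonnegative interim utility. It is a \emph{dominant-strategy} mechanism if truth-telling is optimal and gives nonnegative utility for every profile of the others' reports. Utilities are expectations over the seller's randomization. Let $\Pi^B$ be the supremum of expected profit over Bayesian mechanisms, and let $\Pi^D$ be the supremum over \emph{deterministic} dominant-strategy mechanisms.

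\textbf{Subscriptions:} Fix a lottery $\mu$ on $\mathcal K$. A \emph{pass} $x=(x_k)_{k\in\mathcal K}$ specifies for each audience a probability distribution $x_k$ over tiers. Its value to type $\theta$ is
\[
\langle\theta,x\rangle=\sum_k\mu_k\sum_a x_k(a)\,v(\theta,a,k).
\]
In a subscription, the seller announces $\mu$ and a menu of priced passes that offers every type nonnegative utility. Buyers choose from the menu in the order $1,2,\dots$ until the seller closes the sale, a decision that depends only on earlier choices. The remaining buyers are \emph{guests}. They pay nothing and receive passes that depend only on the subscribers' choices. Finally, the seller draws $k$ from $\mu$ and randomly seats the buyers, with head counts exactly $k$ and with the probabilities their passes promise. This must be feasible after all choices.

A subscriber's pass and price depend only on his own choice, and no buyer can affect whether he is a subscriber. Hence, every subscription is a dominant-strategy mechanism.\footnote{Participation can also be guaranteed after the draw. Replace a positive price by that price times the ratio of the realized to the expected value of the pass, both computed from the reported type. The expected payment for each report is unchanged.} Let $\Pi^S$ be the supremum of profit over subscriptions.

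\section{Analysis}

\textbf{Road map:} We first state a problem with one buyer and show that it approximates the $N$-buyer problem. We then show that the error bound cannot be improved. In the second part, we turn to large markets and compare subscriptions with deterministic mechanisms and posted prices. Proofs are in the appendix.

\subsection{Near-optimal implementation in dominant strategies}

\subsubsection{The one-buyer problem}

Let the seller choose a lottery $\mu$ and, for each type, a pass $x(\theta)$ and a price $p(\theta)$:
\begin{align}
V=\sup_{\mu,x,p}\quad& N\,\E[p(\theta)]+\sum_k\mu_k\varphi(k)\label{eq:program}\\
\text{such that}\quad&\langle\theta,x(\theta)\rangle-p(\theta)\ge\max\{0,\ \langle\theta,x(\omega)\rangle-p(\omega)\}&&\forall\theta,\omega,\label{eq:ic}\\
&\E[x_k(\theta)]=s_k&&\forall k.\label{eq:clear}
\end{align}
For fixed $\mu$, this is a multi-product monopoly problem with one additive buyer. Network effects enter through the clearing condition \eqref{eq:clear}: the passes sold must generate the audiences that were promised. If $\Theta$ is finite, the problem is a linear program in $\mu_k$, $\mu_kx_k(\theta)$, and $p(\theta)$.

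\textbf{Illustration:} Let $L=1$ and $\varphi=0$, and suppose that only the audiences $N/2$ and $3N/4$ have any value. Four equally likely types value them at $(1,\frac12)$, $(\frac12,1)$, $(0,1)$, and $(0,0)$. Committing to the small audience yields $\frac14$ per buyer, and committing to the large one yields $\frac38$. Now draw each audience with probability $\frac12$, sell a full pass at $\frac34$, and sell a pass for the large audience only at $\frac12$. The first two types buy the full pass and the third buys the other. Both audiences clear, and revenue is $\frac12$ per buyer.

\subsubsection{The full problem}

A Bayesian mechanism can do more than \eqref{eq:program} allows, because the audience can respond to the reports. We remove this dependence in four steps. Throughout, let
\[
\eps=\sqrt{\ln(N+1)/N}.
\]

\textbf{1. Little influence:} Take a Bayesian mechanism, and let $\mu$ be the distribution of its audience. Let $y_k(a|\theta)$ be the probability that a buyer who reports $\theta$ gets tier $a$ in audience $k$, and let $M(\theta)$ be his expected payment, both averaged over the $N$ buyers. Write $\pi_k(\theta)=\sum_ay_k(a|\theta)$, and write $v(\theta)\cdot y(\omega)$ for the expected value of type $\theta$ who reports $\omega$.

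\begin{lem}\label{lem:influence}
The triple $(\mu,y,M)$ satisfies

(i) $v(\theta)\cdot y(\theta)-M(\theta)\ge\max\{0,\ v(\theta)\cdot y(\omega)-M(\omega)\}$ for all $\theta,\omega$;

(ii) $\E[y_k(\theta)]=\mu_ks_k$ for all $k$;

(iii) $\E\|\pi(\theta)-\mu\|_1\le\sqrt{2L}\,\eps$.
\end{lem}

The audience carries at most $L\ln(N+1)$ units of information, and $N$ independent types have to share them. We call any triple satisfying (i)--(iii), with each $y(\theta)$ a distribution on $\mathcal K\times A$, an \emph{interim rule}. Every feasible point of \eqref{eq:program} gives an interim rule with $y_k=\mu_kx_k$ and $M=p$.

\textbf{2. Passes that clear:} Tier $a\in A$ is \emph{scarce} in audience $k$ if $k_a<\eps N$. A pass is \emph{flat} if $x_k(a)=s_k(a)$ whenever $a$ is scarce in $k$. Flat passes allocate scarce tiers by a fair lottery, so that random demand cannot exhaust them.

\begin{lem}\label{lem:passes}
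For every interim rule, there are flat passes $x(\theta)$ satisfying \eqref{eq:clear} such that
\[
d(\theta):=\tfrac12\sum_k\|\mu_kx_k(\theta)-y_k(\theta)\|_1\qquad\text{satisfies}\qquad\E[d(\theta)]\le6L\eps.
\]
\end{lem}

\textbf{3. Exact incentives:} These passes are only approximately incentive compatible, and only on average. If buyers simply chose again, demand could shift a long way and the audiences would no longer clear. The next lemma restores incentives and clearing together.

\begin{lem}\label{lem:repair}
Suppose there are $(\sigma,\rho)$-low types. For every interim rule $(\mu,y,M)$, there are flat passes $x^*$ and prices $p^*$ satisfying \eqref{eq:ic} and \eqref{eq:clear} such that
\[
\E[p^*]\ge\E[M]-\sigma-14\sqrt{L\eps/\rho},\qquad
\E\langle\theta,x^*(\theta)\rangle\ge\E[v(\theta)\cdot y(\theta)]-14\sqrt{L\eps/\rho}.
\]
\end{lem}

We mix a small common component into all passes and add markups that steer demand, so that this component absorbs the remaining imbalance. The markups are small on average. Hence, some low type faces a small markup, and a small rebate makes his pass acceptable to everybody.

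\textbf{4. Exact audiences:} Condition \eqref{eq:clear} holds only in expectation. The seller therefore closes the sale just before some tier in some audience could be overbooked, and fills all remaining seats with guests.

\begin{lem}\label{lem:sale}
If flat passes $x$ and prices $p$ satisfy \eqref{eq:ic} and \eqref{eq:clear} for a lottery $\mu$, there is a subscription with this lottery and menu that has at most $7N\sqrt{L\eps}$ guests in expectation.
\end{lem}

Together, the four steps give our main result.

\begin{prop}\label{prop:main}
Consider any environment with $(\sigma,\rho)$-low types, and let
\[
\Delta=\sigma N+21\sqrt{L/\rho}\;N^{3/4}\big(\ln(N+1)\big)^{1/4}.
\]
For every Bayesian mechanism, there is a subscription with the same distribution of audiences whose expected profit and expected total surplus are each lower by at most $\Delta$. Moreover,
\[
V-\Delta\le\Pi^S\le V\qquad\text{and}\qquad\Pi^S\le\Pi^B\le\Pi^S+\Delta.
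\]
\end{prop}

The bound holds for every $N$. It does not depend on $\varphi$, on the number of types, or on any smoothness of valuations. Because it covers profit and surplus at once, it also applies to a provider who puts weight on both.

\textbf{Discussion of low types:} The dependence on $\rho$ cannot be removed. Let $L=1$ and $\varphi=0$, and suppose only the full audience has value. This value is $1$ with probability $1-1/N$ and $0$ otherwise. Providing the good at price $1$ if and only if everybody agrees yields about $N/e$. In \eqref{eq:program}, both types must be admitted whenever $k=N$, so $V=0$.

\subsubsection{The value of moving the audience}

Donations, gifts, and exclusivity bids let a user change the audience. Proposition~\ref{prop:main} bounds the value of all such features, and this bound has the right order.

\begin{prop}\label{prop:tight}
There is a constant $c_0>0$ such that, for every sufficiently large $N$, some environment with $L=1$ and $(0,\frac12)$-low types has
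\[
\Pi^B-V\ge c_0\,N^{3/4}(\ln N)^{1/4}.
\]
In this environment, every Bayesian mechanism that draws the audience independently of the reports falls short of $\Pi^B$ by at least this amount.
\end{prop}

The construction runs about $\ln N$ simultaneous votes on the exact audience size. A buyer is pivotal in his vote with probability of order $\eps$, and he loses that vote if he understates his type slightly. This relaxes a chain of about $\eps^{-1/2}$ incentive constraints by order $\eps$ each. The seller gains order $\sqrt\eps$ per buyer, much more than the votes themselves are worth.

\subsection{Large markets and posted prices}

We now let $L=1$ and hold the prior fixed as $N$ grows. A type is a continuous function $\theta:[0,1]\to[0,1]$, and a consumer values audience $k$ at $\theta(k/N)$. The seller's payoff from the audience is $\varphi(k)=N\phi(k/N)$. Here, $\phi(s)=\phi_0(s)-c\mathbf 1_{s>0}$, with $\phi_0$ continuous and $c\ge0$.

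\textbf{Posted prices:} A seller who wants to serve the share $s$ can post a price and ration if necessary. To iron an irregular demand curve, she may split the buyers into two groups with different prices. Her revenue per buyer is
\[
R(s)=\max\big\{\alpha p_1q_1+(1-\alpha)p_2q_2:\ \alpha q_1+(1-\alpha)q_2=s,\ q_j\le\Pr(\theta(s)\ge p_j)\big\},
\]
where all variables lie in $[0,1]$. The \emph{posted-price profit} is $P=\sup_s\{R(s)+\phi(s)\}$.

\textbf{Rich priors:} We use the supremum norm on types. The prior is \emph{rich} if $\max_s\theta(s)<1$ almost surely and one of the following holds:

(a) its support consists of all continuous functions $[0,1]\to[0,1]$;

(b) its support consists of all nondecreasing such functions, and $\theta$ is almost surely strictly increasing.

Case (b) describes positive network effects. Unusual valuations may have arbitrarily small probability.

\begin{prop}\label{prop:det}
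If the prior is rich, then $\Pi^D/N\to P$ as $N\to\infty$.
\end{prop}

Given the others' reports, a deterministic dominant-strategy mechanism offers a buyer a menu of priced audience sizes. For each narrow range of sizes, a rich prior contains types who choose that range whenever an ordinary type does. By Lemma~\ref{lem:influence}, these types cannot make the range noticeably more likely. Hence, a range is on the menu no more often than it is realized, and the seller does as well by pricing each range separately.

\begin{prop}\label{prop:gap}
Let $\phi=0$. For every $C>1$, there is a rich prior with positive network effects, under which a share of at least $1-1/C$ of the buyers has affine valuations, such that
\[
\liminf_{N\to\infty}\frac{\Pi^S}{N}>C\,P=C\lim_{N\to\infty}\frac{\Pi^D}{N}.
\]
\end{prop}

Two audience sizes suffice. By varying a buyer's chances of admission to each, the seller can sell the intercept and the slope of his valuation as two separate goods. The proof embeds an arbitrary two-good mechanism in this way, so one should not expect a closed-form solution to \eqref{eq:program} in general.

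\textbf{Discussion of richness:} Proposition~\ref{prop:det} is false without a condition on the support. In Appendix~\ref{app:example}, we give a prior with four types for which a deterministic dominant-strategy mechanism earns almost $\frac43P$ or more in the limit. The audience cycles through three sizes as the number of high-value patrons increases. About half of the buyers are then pivotal at every profile, although each has almost no effect on the \emph{distribution} of the audience.

\section{Conclusion}

We determine the optimal profit from a club good with private network effects, up to an error of exact order. A creator with a large market needs only a lottery over audiences, a menu of passes, and a guest list. Letting users move the audience adds a vanishing amount per user. Selling access before the audience is drawn can instead account for almost all of her profit, and under rich priors no deterministic dominant-strategy mechanism can replace it.

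Our error bound is additive and says little about very small markets, for which we do not characterize the exact optimum. We also leave open whether randomized dominant-strategy mechanisms with a report-dependent audience approach the Bayesian optimum at a faster rate.

\appendix
\section*{Appendix}
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
Part (i) is the average of the buyers' constraints. Part (ii) holds because exactly $k_a$ buyers get tier $a$ in audience $k$.

For (iii), let $K$ be the realized audience and $\pi^i(\theta)$ its distribution given $\theta_i=\theta$. Let $I$ denote mutual information. Independence gives $I(\theta_i;K)\le I(\theta_i;K\mid\theta_1,\dots,\theta_{i-1})$. By the chain rule,
\[
\sum_iI(\theta_i;K)\le\ln|\mathcal K|\le LN\eps^2.
\]
Pinsker's inequality gives $\E\|\pi^i(\theta)-\mu\|_1^2\le2I(\theta_i;K)$. Since $\pi$ is the average of the $\pi^i$, the triangle and Cauchy--Schwarz inequalities yield (iii).
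\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:passes}]
Let $b_k(\theta)=y_k(\theta)/\pi_k(\theta)$, with $b_k(\theta)=s_k$ if $\pi_k(\theta)=0$, and let $\bar b_k=\E[b_k(\theta)]$. By (ii), $\mu_k(\bar b_k-s_k)=\E[(\mu_k-\pi_k(\theta))b_k(\theta)]$. Hence,
\begin{equation}\label{eq:mean}
\sum_k\mu_k\|\bar b_k-s_k\|_1\le\E\|\pi(\theta)-\mu\|_1.
\end{equation}

Fix $k$ and drop it from the notation. Let $r\le(L+1)\eps$ be the total share of the scarce tiers. Set $b'(a|\theta)=0$ for scarce $a$. For the other tiers, set
\[
b'(a|\theta)=(1-r)\,b(a|\theta)\min\{1,\ s(a)/\bar b(a)\},
\]
where the minimum is $1$ if $\bar b(a)=0$. Each non-scarce tier has a deficit $s(a)-\E[b'(a|\theta)]\ge0$. Each type has unassigned mass $1-r-\|b'(\theta)\|_1\ge0$, whose expectation is the sum of these deficits.

Define $x(\theta)$ as follows. Give each scarce tier its share $s(a)$. On the other tiers, start from $b'(\theta)$ and distribute the unassigned mass in proportion to the deficits, or arbitrarily if all deficits vanish. The result is a probability vector, it is flat, and its mean is $s$.

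Both $x(\theta)$ and $b(\theta)$ dominate $b'(\theta)$, so
\[
\tfrac12\E\|x(\theta)-b(\theta)\|_1\le1-(1-r)\sum_{a\text{ not scarce}}\min\{\bar b(a),s(a)\}\le2r+\tfrac12\|\bar b-s\|_1.
\]
Finally, $d(\theta)\le\frac12\sum_k\mu_k\|x_k(\theta)-b_k(\theta)\|_1+\frac12\|\pi(\theta)-\mu\|_1$. With \eqref{eq:mean} and (iii), we obtain $\E[d]\le2(L+1)\eps+\sqrt{2L}\,\eps\le6L\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Let $\delta=6L\eps$ and $\eta=\sqrt{2\delta/\rho}$, so that $4\eta\le14\sqrt{L\eps/\rho}$. By (i), $M\le1$, and any two values of $M$ differ by at most $1$. If $\eta\ge1$, the passes $x^*_k=s_k$ at price $0$ suffice. Suppose $\eta<1$.

\emph{The set of options.} Take $x$ and $d\le1$ from Lemma~\ref{lem:passes}, and let
\[
z(\theta)=\big(x(\theta),\ M(\theta)+d(\theta)\big),\qquad\bar z=(\bar x,\bar t)=\E[z(\theta)].
\]
For an option $z=(x,t)$, write $u(\theta,z)=\langle\theta,x\rangle-t$. Let $U(\theta)=v(\theta)\cdot y(\theta)-M(\theta)\ge0$. Values lie in $[0,1]$, so $|\langle\theta,x(\omega)\rangle-v(\theta)\cdot y(\omega)|\le d(\omega)$. With (i), this implies
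\begin{equation}\label{eq:approx}
u(\theta,z(\omega))\le U(\theta)\quad\text{and}\quad u(\theta,z(\theta))\ge U(\theta)-2d(\theta)\qquad\forall\theta,\omega.
\end{equation}
Let $Z$ be the convex hull of the support of the distribution of $z(\theta)$. It is compact and contains $z(\theta)$ almost surely. All its passes are flat. Its prices are at most $2$ and differ by at most $2$. Moreover, $u(\theta,z)\le U(\theta)$ for all $z\in Z$ and all $\theta$.

\emph{Markups.} For a vector $\lambda$, define $H(\lambda)=\max_{z\in Z}\lambda\cdot(\bar z-z)\ge0$ and the convex function
\[
G(\lambda)=(1-\eta)\,\E\Big[\max_{z\in Z}\{u(\theta,z)+\lambda\cdot(\bar z-z)\}\Big]+\eta H(\lambda).
\]
Inserting $z=z(\theta)$ and using \eqref{eq:approx},
\begin{equation}\label{eq:G}
G(\lambda)\ge(1-\eta)(\E[U]-2\delta)+\eta H(\lambda),\qquad\text{while}\qquad G(0)\le(1-\eta)\E[U].
\end{equation}
The function $G$ depends only on the projection of $\lambda$ onto the span of $Z-\bar z$. If $H(\lambda)=0$, then $\lambda\cdot z(\theta)$ is almost surely at least its mean, so $\lambda\cdot z$ is constant on $Z$. Thus, $H$ is positive on the nonzero vectors of this span. As $H$ is continuous and positively homogeneous, $G$ is coercive there and has a global minimizer $\lambda$. By \eqref{eq:G}, $H(\lambda)\le2\delta/\eta$.

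Zero is a subgradient of $G$ at $\lambda$. Every subgradient of a finite expectation of convex functions is the expectation of a measurable selection of subgradients \citep{bertsekas}. Hence, there are a minimizer $z^\circ=(x^\circ,t^\circ)$ of $\lambda\cdot z$ on $Z$ and maximizers $z'(\theta)=(x'(\theta),t'(\theta))$ of $u(\theta,z)-\lambda\cdot z$ on $Z$ such that
\begin{equation}\label{eq:balance}
(1-\eta)\,\E[z'(\theta)]+\eta z^\circ=\bar z.
\end{equation}
After a change on a null set, $z'(\theta)$ is a maximizer for every $\theta$. Define the markup $\ell(z)=\lambda\cdot(z-z^\circ)$, which is nonnegative on $Z$. By \eqref{eq:balance},
\begin{equation}\label{eq:markup}
(1-\eta)\,\E[\ell(z'(\theta))]=\E[\ell(z(\theta))]=H(\lambda)\le2\delta/\eta.
\end{equation}

\emph{The menu.} Set
\[
x^*(\theta)=(1-\eta)x'(\theta)+\eta x^\circ,\qquad
p^*(\theta)=(1-\eta)\big(t'(\theta)+\ell(z'(\theta))\big)-\sigma-2\eta.
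\]
These passes are flat, and \eqref{eq:balance} gives \eqref{eq:clear}. Type $\theta$ who reports $\omega$ obtains
\[
(1-\eta)\big[u(\theta,z'(\omega))-\ell(z'(\omega))\big]+\eta\langle\theta,x^\circ\rangle+\sigma+2\eta,
\]
which is maximal at $\omega=\theta$.

For participation, note that $2d(\omega)+\ell(z(\omega))$ is almost surely nonnegative and has mean at most $4\delta/\eta$. Some low type $\omega\in B$ with $z(\omega)\in Z$ therefore has $2d(\omega)+\ell(z(\omega))\le4\delta/(\eta\rho)=2\eta$. By \eqref{eq:low} and \eqref{eq:approx}, every $\theta$ has
\[
u(\theta,z(\omega))-\ell(z(\omega))\ge U(\omega)-2d(\omega)-\sigma-\ell(z(\omega))\ge-\sigma-2\eta.
\]
Since $z'(\theta)$ is at least as good for $\theta$, \eqref{eq:ic} holds.

\emph{Revenue and surplus.} By \eqref{eq:balance} and \eqref{eq:markup},
\[
\E[p^*]=\bar t-\eta t^\circ+H(\lambda)-\sigma-2\eta\ge\E[M]-\sigma-4\eta.
\]
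Next, $u(\theta,z'(\theta))-\ell(z'(\theta))\ge u(\theta,z(\theta))-\ell(z(\theta))$ almost surely. Take expectations, multiply by $1-\eta$, and use the same two identities:
\begin{align*}
\E\langle\theta,x^*(\theta)\rangle\ge(1-\eta)\E\langle\theta,x'(\theta)\rangle
&\ge(1-\eta)\E\langle\theta,x(\theta)\rangle+\eta(\bar t-t^\circ)+\eta H(\lambda)\\
&\ge\E\langle\theta,x(\theta)\rangle-3\eta.
\end{align*}
The claim follows from $\E\langle\theta,x(\theta)\rangle\ge\E[v(\theta)\cdot y(\theta)]-\delta$ and $\delta\le\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sale}]
Let $T_n(k,a)$ be the sum of $x_k(a)$ over the passes chosen by the first $n$ buyers. The seller approaches buyer $n+1$ if and only if $T_n(k,a)\le k_a-1$ for all non-scarce pairs $(k,a)$.

Suppose the sale ends with $n$ subscribers, after arbitrary choices. Then $T_n(k,a)\le k_a$ for all pairs: by the stopping rule if the pair is not scarce, and by flatness otherwise. If $n=N$, these are equalities, because both sides sum to $N$ over $a$. If $n<N$, give each guest the pass $x_k(a)=(k_a-T_n(k,a))/(N-n)$. For each $k$, the promised probabilities now form a nonnegative matrix with row sums $1$ and integer column sums $k_a$. By the Birkhoff--von Neumann theorem, this matrix is a lottery over seatings with head counts exactly $k$. Thus, we have defined a subscription.

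Let $\beta=5\sqrt{L\eps}$. If $\beta\ge1$, there is nothing more to prove. Otherwise, let $n=\lfloor(1-\beta)N\rfloor$ and compute $T_n$ from the truthful choices that the first $n$ buyers would make. For a non-scarce pair, $T_n(k,a)$ is a sum of independent $[0,1]$-valued variables, and its mean is at most $(1-\beta)k_a$. Moreover, $\beta k_a\ge5N\eps^{3/2}>2$. Bernstein's inequality, applied to the deviation $\beta k_a/2$, gives
\[
\Pr\big(T_n(k,a)>k_a-1\big)\le\exp(-\beta^2k_a/8)\le(N+1)^{-3L}.
\]
There are at most $(L+1)(N+1)^L\le(N+1)^{2L}$ pairs, and $T_n$ increases in $n$. Hence, buyer $n+1$ is reached with probability at least $1-1/(N+1)$. The expected number of guests is at most $\beta N+1\le7N\sqrt{L\eps}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply Lemmas~\ref{lem:repair} and~\ref{lem:sale} to an interim rule. The lottery $\mu$, and hence $\E[\varphi(k)]$, is unchanged. Whether buyer $i$ subscribes is independent of $\theta_i$. Each subscriber therefore pays $\E[p^*]\le1$ and enjoys $\E\langle\theta,x^*(\theta)\rangle\le1$ on average, while guests pay zero and have nonnegative values. Profit and surplus each fall by at most
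\[
N\big(\sigma+14\sqrt{L\eps/\rho}\big)+7N\sqrt{L\eps}\le\Delta.
\]
Starting from a Bayesian mechanism, Lemma~\ref{lem:influence} gives the first claim and $\Pi^B\le\Pi^S+\Delta$. Starting from a feasible point of \eqref{eq:program}, we get $\Pi^S\ge V-\Delta$.

Subscriptions are Bayesian mechanisms, so $\Pi^S\le\Pi^B$. Finally, suppose a Bayesian mechanism draws the audience independently of the reports. Then $\pi(\theta)=\mu$, and $x_k=y_k/\mu_k$ with $p=M$ is feasible in \eqref{eq:program}, where we set $x_k=s_k$ if $\mu_k=0$. Its profit is thus at most $V$. In particular, $\Pi^S\le V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let
\[
r=\lfloor\tfrac14\log_2N\rfloor,\qquad g=2^r,\qquad\gamma=\tfrac1{32}\sqrt{r/N},\qquad J=\lfloor(8\gamma)^{-1/2}\rfloor.
\]
Take $N$ so large that $J\ge r\ge2$ and $g\le N/2$. Note that $Jg=O(\sqrt N)$.

\emph{The environment.} Types are $j=0,\dots,J$. Let $w_0=0$. For $j\ge1$, let $w_j=(J+j)/(2J)$ and $\Pr(\theta\ge j)=1/(4w_j)$. Then type $0$ has probability at least $\frac12$, type $J$ has probability $\frac14$, and every other type has probability between $1/(8J)$ and $1/(2J)$. A type $j$ with $1\le j<J$ belongs to \emph{class} $j\bmod r$. Types $0$ and $J$ belong to no class. Each class has probability at most $(J/r+1)/(2J)\le1/r$.

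Call $k$ \emph{full} if $k>N-g$. For full $k$, let $\kappa_0(k),\dots,\kappa_{r-1}(k)$ be the binary digits of $N-k$. If $k$ is not full, type $j$ has value $w_j$, and $\varphi(k)=0$. If $k$ is full, a type in class $h$ has value $\kappa_h(k)N/(2k)$, types $0$ and $J$ have value zero, and $\varphi(k)=N/4$. Type $0$ provides $(0,\frac12)$-low types.

\emph{Upper bound on $V$.} Take a feasible point of \eqref{eq:program}, and write $x_k(j)$ for the probability of admission. Let $\alpha$ be the probability of a full audience, and let
\[
X_j=\sum_{k\text{ not full}}\mu_kx_k(j)\in[0,1-\alpha],\qquad e_j=\sum_{k\text{ full}}\mu_k(1-x_k(j)).
\]
Clearing implies $\E[e_\theta]\le g/N$, so $\sum_je_j\le8Jg/N$. By \eqref{eq:ic}, $p(0)\le0$ and $p(j)-p(j-1)\le w_j(X_j-X_{j-1})+e_{j-1}$. Therefore,
\[
\E[p]\le\sum_{j=1}^J\Pr(\theta\ge j)\big(w_j(X_j-X_{j-1})+e_{j-1}\big)\le\frac{1-\alpha}4+\frac{8Jg}N.
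\]
Adding $\E[\varphi(k)]=\alpha N/4$ to $N\E[p]$ gives $V\le N/4+8Jg$.

\emph{A Bayesian mechanism.} The number of a buyer's opponents in class $h$ has variance at most $N/r$. By Chebyshev's inequality, with probability at least $\frac34$ it lies in a set of at most $5\sqrt{N/r}$ integers. It thus takes some value $\tau_h$ with probability at least $\frac18\sqrt{r/N}=4\gamma$.

After the reports, the seller tosses a fair coin. On heads, each of the first $N-g$ buyers is admitted independently, with probability $j/J$ if he reports $j$, and the others are excluded. This audience is never full. On tails, she chooses the full audience with $\kappa_h(k)=1$ if and only if more than $\tau_h$ reports are in class $h$, and she admits $k$ buyers uniformly at random. The last $g$ buyers pay nothing. Every other buyer who reports $j$ pays
\[
\frac1{2J}\sum_{l=1}^jw_l+\gamma\min\{j,J-1\}.
\]

For a buyer in class $h$, tails contributes $\frac14\Pr(\kappa_h=1\mid\text{tails})$ to his expected value. A report outside his class lowers this by at least $\gamma$, and a report inside it changes nothing. Types $0$ and $J$ get nothing from tails. Thus, truth-telling is optimal for the last $g$ buyers.

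Now consider any other buyer, of type $j$. Overreporting does not help, because $w_l\ge w_j$ for $l>j$ and the second term of the payment is nondecreasing. Reporting $j-n$ lowers his value from heads, net of the first term of the payment, by
\[
\frac1{2J}\sum_{l=j-n+1}^j(w_j-w_l)=\frac{n(n-1)}{8J^2}\ge n(n-1)\gamma,
\]
and it saves at most $n\gamma$ of the second term. This is unprofitable for $n\ge2$. For $n=1$, type $J$ saves nothing, while any other type saves $\gamma$ but leaves his class. Hence, truth-telling is an equilibrium. Participation holds because reporting $0$ is free.

The first term of the payment has mean $\frac18$, and the second has mean at least $\gamma(J-1)/4$. Consequently,
\[
\Pi^B\ge\frac N8+(N-g)\Big(\frac18+\frac{\gamma(J-1)}4\Big).
\]
Since $N\gamma J$ is of order $N^{3/4}(\ln N)^{1/4}$ and $Jg=O(\sqrt N)$, the first claim follows. The second follows from the last paragraph of the previous proof.
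\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
\emph{Lower bound.} Serving nobody yields $\phi(0)$ per buyer. Fix $s>0$, a maximizer in the definition of $R(s)$, and $\delta>0$. Split the buyers into groups of sizes $n_1=\lfloor\alpha N\rfloor$ and $n_2=N-n_1$, and give group $j$ exactly $\lfloor q_jn_j\rfloor$ seats. Within each group, offer seats in a fixed order at price $(p_j-\delta)^+$. Stop when no seats are left, or when as many seats as unapproached buyers are left. In the latter case, admit these buyers for free.

The audience $k$ does not depend on the reports, so this is a deterministic dominant-strategy mechanism. Since $k/N\to s$ and types are continuous, the probability that an offer in group $j$ is accepted has lower limit at least $q_j$. If $q_j<1$, the law of large numbers implies that all but $o(N)$ of the group's seats are sold in expectation. If $q_j=1$, richness implies $p_j=0$. Hence, $\liminf\Pi^D/N\ge R(s)+\phi(s)-\delta$, and so $\liminf\Pi^D/N\ge P$.

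\emph{Upper bound.} Take deterministic dominant-strategy mechanisms along a sequence of $N$ whose profits per buyer converge to $\limsup\Pi^D/N$. Let $S=k/N$ be the realized share and $\nu_N$ its distribution. Passing to a subsequence, $\nu_N$ converges weakly to some $\nu$. Fix $\delta\in(0,1)$.

\emph{Step 1: Shadow prices.} Let
\[
h(s,\lambda)=\sup_{p\in\mathbb R}(p-\lambda)^+\Pr(\theta(s)\ge p),
\]
where it suffices to consider $p\in[0,1]$. The set $\{(q,pq):p\in[0,1],\ 0\le q\le\Pr(\theta(s)\ge p)\}$ is compact, and $R(s)$ is the height of its convex hull at $q=s$. Hence, $R(s)=\inf_\lambda\{\lambda s+h(s,\lambda)\}$.

By continuity of types, $\Pr(\theta(s)\ge p)$ is upper semicontinuous in $(s,p)$. Thus, $h(\cdot,\lambda)$ is upper semicontinuous, as is $\phi$. By compactness of $[0,1]$, there are $\Lambda<\infty$ and $r>0$ such that every interval $I$ of length at most $r$ has a multiplier $|\lambda_I|\le\Lambda$ with
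\begin{equation}\label{eq:shadow}
\lambda_Is+\phi(s)+h(s',\lambda_I)\le P+\delta\qquad\forall s,s'\in I.
\end{equation}

\emph{Step 2: A partition.} Choose a compact set $D$ of types in the support with $F(D)\ge1-\delta/(1+\Lambda)$. We choose it so that all its members have maximum below $1$ and, in case (b), are strictly increasing. The set $D$ is equicontinuous. After reducing $r$, its members vary by at most $\delta$ on intervals of length $r$.

Partition $[0,1]$ into finitely many intervals $I$ of length at most $r$, cutting at points that are not atoms of $\nu$. Let $I^+$ be the closed $r'$-neighborhood of $I$. For sufficiently small $r'>0$, weak convergence gives
\begin{equation}\label{eq:overlap}
\limsup_N\sum_I\nu_N(I^+)\le\sum_I\nu(I^+)\le1+\frac\delta{1+\Lambda}.
\end{equation}
Pick $s_I\in I$, and write $h_I=h(s_I,\lambda_I)\in[0,1+\Lambda]$.

\emph{Step 3: Types who insist on $I^+$.} For each $I$, there is a set $W_I$ of types with $F(W_I)>0$ such that, for all $\omega\in W_I$, $\theta\in D$, $s\in I$, and $s'\notin I^+$,
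\begin{equation}\label{eq:insist}
\omega(s)>\theta(s)\qquad\text{and}\qquad\omega(s)-\omega(s')>\theta(s)-\theta(s').
\end{equation}
To see this, note that all values of types in $D$ are bounded by a constant below $1$. In case (a), take a small ball around a function that equals $1$ on $I$ and $0$ outside $I^+$. In case (b), take a small ball around a nondecreasing function that equals $0$ to the left of $I^+$ and $1$ from the left end of $I$ onward. For $s'$ to the right of $I^+$, compactness and strict monotonicity bound $\theta(s)-\theta(s')$ by a negative constant, while $\omega(s)-\omega(s')$ is close to zero.

Let $E_{iI}$ be the set of profiles $\theta_{-i}$ at which a positive measure of types $\theta_i\in D$ is admitted with $S\in I$. Fix such a profile and such a type $\theta$, admitted at share $s$. If a type $\omega\in W_I$ were excluded, or admitted at a share $s'\notin I^+$, adding the incentive constraints of $\theta$ and $\omega$ would contradict \eqref{eq:insist}. By independence, $\Pr(E_{iI})\le\Pr(S\in I^+\mid\theta_i\in W_I)$. Lemma~\ref{lem:influence}(iii) now gives
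\begin{equation}\label{eq:menu}
\frac1N\sum_i\Pr(E_{iI})\le\nu_N(I^+)+\frac{\sqrt2\,\eps}{F(W_I)}=\nu_N(I^+)+o(1).
\end{equation}

\emph{Step 4: Payments.} Fix $\theta_{-i}\in E_{iI}$, and let $\bar p$ be the supremum of the payments of the types in $D$ who are admitted with $S\in I$. These types value each other's allocations within $\delta$ of their own. By incentive compatibility, each pays at least $\bar p-\delta$. By participation, each has $\theta(s_I)\ge\bar p-2\delta$. Therefore,
\[
\E_{\theta_i}\big[(m_i-\lambda_I)\mathbf 1\{\theta_i\in D,\ a_i=1,\ S\in I\}\big]
\le(\bar p-\lambda_I)^+\Pr(\theta(s_I)\ge\bar p-2\delta)\le h_I+2\delta.
\]
Outside $E_{iI}$, the left-hand side is zero. Summed over $I$, the corresponding terms for types outside $D$ are at most $(1+\Lambda)(1-F(D))\le\delta$. Excluded buyers pay at most zero.

Subtract $\lambda_I$ from the payment of each of the $NS$ consumers when $S\in I$, and add it back. By \eqref{eq:menu} and \eqref{eq:shadow}, profit per buyer is at most
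\begin{align*}
&\delta+\sum_I(h_I+2\delta)\nu_N(I^+)+\sum_I\E\big[(\lambda_IS+\phi(S))\mathbf 1_{S\in I}\big]+o(1)\\
&\qquad\le P+2\delta+\sum_Ih_I\big(\nu_N(I^+)-\nu_N(I)\big)+2\delta\sum_I\nu_N(I^+)+o(1).
\end{align*}
By \eqref{eq:overlap}, this is at most $P+7\delta+o(1)$. As $\delta$ was arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We use the following theorem of \citet{hn}. For every $C'$, there are a random pair $(a,b)\in[0,1]^2$ and an incentive-compatible, individually rational mechanism with nonnegative payments for selling two goods to one additive buyer with these values, such that its revenue $R_2$ satisfies
\[
R_2>C'R_1,\qquad\text{where }R_1=\sup_pp\Pr(a+b\ge p).
\]
Take $C'=64C$. Let $\mathcal M$ be the closure of the set of options $(q_a,q_b,t)$ that the mechanism uses on $[0,1]^2$, together with $(0,0,0)$. Here, $q_a$ and $q_b$ are allocation probabilities and $t\in[0,2]$ is the payment.

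Fix a small $\beta\in(0,1/C)$. With probability $1-\beta$, let
\[
\theta(s)=\tfrac14\big(a+(b+\beta)s\big).
\]
With probability $\beta$, draw $\theta$ from a prior that is rich in the sense of (b). One obtains such a prior by putting positive mass on each member of a countable dense set of strictly increasing functions with maximum below $1$. The mixture is rich. Since $R(s)\le\sup_pp\Pr(\theta(s)\ge p)$, we have
\[
P\le\tfrac14(R_1+\beta)+\beta.
\]

Let $\mu$ be uniform on $k^1=\lfloor N/3\rfloor$ and $k^2=\lfloor2N/3\rfloor$, and write $s^j=k^j/N$. For large $N$, $s^2-s^1\ge\frac14$. Close the sale after $n=\lfloor N/4\rfloor$ buyers. Because $n\le k^j\le N-n$, guests can complete both audiences after any choices.

For each $(q_a,q_b,t)\in\mathcal M$, offer a pass at price $(t+\beta q_b)/64$ that admits to audience $k^j$ with probability $\frac12+\xi_j$, where
\[
\xi_1=\frac{s^2q_a-q_b}{8(s^2-s^1)},\qquad\xi_2=\frac{q_b-s^1q_a}{8(s^2-s^1)}.
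\]
Then $|\xi_j|\le\frac12$, $\xi_1+\xi_2=q_a/8$, and $s^1\xi_1+s^2\xi_2=q_b/8$. The utility of an affine type from this pass is
\[
\tfrac14\big(\theta(s^1)+\theta(s^2)\big)+\tfrac1{64}(aq_a+bq_b-t),
\]
so his option in the two-good mechanism remains optimal. All other types choose a best pass from the compact menu and pay a nonnegative price. The free pass ensures participation. Hence,
\[
\liminf_N\Pi^S/N\ge(1-\beta)R_2/256.
\]
Since $R_2/256>CR_1/4$, this exceeds $CP$ for small $\beta$. Proposition~\ref{prop:det} gives $\Pi^D/N\to P$.
\end{proof}

\section{Details behind the discussion of richness}\label{app:example}

Let $\phi=0$, let $\beta>0$ be small, and let $M$ be large. Take three disjoint closed intervals $I_0,I_1,I_2$ of positive length inside $(\frac12-\beta,\frac12+\beta)$. Valuations are constant on each of them. They fall linearly to zero within disjoint neighborhoods inside that band, and they vanish elsewhere. In units of $1/(M^2+M)$, they are as follows.
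\[
\begin{array}{lcccc}
\text{type}&\text{probability}&I_0&I_1&I_2\\\hline
\text{fan}&\beta&1&1&1\\
\text{small patron}&\beta/M&0&0&M\\
\text{large patron}&\beta/M^2&0&M^2&M^2+M\\
\text{uninterested}&\text{remainder}&0&0&0
\end{array}
\]

At any share, a single price raises at most $R_0=\beta(1+2/M)$ per buyer. Fewer than a share $3\beta$ of the buyers have a positive value, so $h(s,-R_0)\le R_0(1+3\beta)$ in the notation of Step 1 above. Thus, $R(s)\le R_0(1-s+3\beta)$. Since $R(s)=0$ outside the band,
\[
P\le\beta(1+2/M)(\tfrac12+4\beta).
\]

Now ask only the first $n=\lfloor(\frac12-\beta)N\rfloor$ buyers for reports. If the number of reported patrons is $j$ modulo $3$, choose a fixed audience with share in $I_j$. The remaining buyers fill it for free, in a fixed order. A reporting buyer's terms depend on the number of patrons among the \emph{other} reports, modulo $3$:
\begin{itemize}
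\item If it is $0$, a fan is admitted at price $1$ (in $I_0$), and a large patron at price $M^2$ (in $I_1$).
\item If it is $1$, a fan is admitted at price $1$ (in $I_1$), and either patron at price $M$ (in $I_2$).
\end{itemize}
In all other cases, he is excluded and pays nothing.

When the count is $0$, every truthful type gets utility zero, and no option gives him more. When it is $1$, the same holds except for the large patron, who gets $M^2$ from the truth and $M^2-1$ from posing as a fan. When it is $2$, all reports give zero. Hence, this is a deterministic dominant-strategy mechanism.

The count is asymptotically uniform modulo $3$, and the expected payment is at least $2\beta$ in each of the first two cases. Therefore, $\liminf\Pi^D/N\ge\frac43\beta(\frac12-\beta)$. The ratio of this bound to the bound on $P$ tends to $\frac43$ as $\beta\to0$ and $M\to\infty$.

\end{document}
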